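# Hierarchical Structure in Financial Markets with Nonlinear, Stock-Specific Responses to Common Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** I introduce a distance between stocks whose minimal spanning tree recovers a hierarchy of common factors when each stock responds to the factors in its own nonlinear way. In this setting the correlation tree can be wrong however long the record is. Neither the number of factors nor the depth of the hierarchy is restricted. What matters is that the exposure a stock inherits from the higher levels is shared by enough other stocks, called its twins. Let $m$ bound the size of the subgroups of a group. For responses that increase with the subgroup factors, more than $m$ twins outside any one subgroup suffice. For arbitrary responses, a second construction succeeds with more than $2m$ twins. Both thresholds are attained in polynomial time and are optimal to within two stocks. For $n$ stocks and factors of strength $\gamma$, order $\gamma^{-2}\ln n$ trading days suffice, which is also optimal.

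---

Prices of different companies move together, and arbitrage pricing theory attributes this to common economic factors [1]. Mantegna [2] observed that the minimal spanning tree (MST) of the distance $1-\rho_{ij}^2$, with its subdominant ultrametric, sorts stocks into economic sectors. He read the branches as common factors whose influence varies from stock to stock. A large literature has followed [3], and it is natural to ask when such a reading is provably correct.

The available answers restrict the way stocks respond to the factors. Agglomerative clustering is consistent for nested block correlation matrices [4]. The basic examples are the hierarchically nested factor model [5] and the martingale tree of Gray et al. [6], where all members of a group have the same exposure to its factor. Latent tree methods allow unequal exposures, but need dependence of a fixed finite rank [7]. Qiao, Chen and Ying [8] treat linear models with one factor per group. Subtracting the leading principal components [9], or splitting the matrix into low-rank and sparse parts [10], also rests on low rank. Among nonlinear results, Kong et al. [11] identify latent hierarchies under smoothness and invertibility assumptions. Kim and Zhou [12] need, for each factor, a variable that depends on no other factor, which excludes a market factor acting on all stocks together with sector factors.

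This letter has two aims. One is to recover the hierarchy from a short record with no linearity, no rank condition and no equality of exposures. The other is to locate the point at which this becomes impossible. I know of no earlier result of either kind for this class of models. I borrow the idea of comparing variables through their profiles of similarity to all the others [13]. The results are mathematical, and no market data are analyzed.

A portfolio of eight stocks shows the difficulty. Each of four sectors $c$ contains two stocks of unit variance,

$$
H_c=\sqrt{0.6}\,f+\sqrt{0.1}\,f_c+\text{noise},\qquad L_c=\sqrt{0.15}\,f+\sqrt{0.1}\,f_c+\text{noise},\tag{1}
$$

where the market factor $f$, the sector factors $f_c$ and the noises are independent, and the factors have unit variance. Any two $H$ stocks have correlation $0.6$, and every other correlation is at most $0.4$. Single, average and complete linkage therefore all begin by merging the four $H$ stocks. No sector appears as a cluster, even with an infinite record. Yet $H_1$ and $H_2$ have the same correlation with every stock outside their two sectors, so comparing them exposes those sectors. I now turn this remark into a method.

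Consider a family of sets of stocks, called *groups*, any two of which are nested or disjoint. The whole market and the single stocks are groups. The *children* of a group are the maximal groups strictly inside it. Each group $G$ carries a factor $\xi_G$. The factors are independent and take values in arbitrary measurable spaces, so one $\xi_G$ may stand for infinitely many economic variables. The daily return of stock $i$ is

$$
Y_i=g_i\big(\xi_G:\ G\ni i\big),\tag{2}
$$

where the $g_i$ are unknown measurable functions. The factor of a single stock is its own noise. Influences that cut across sectors, such as countries or styles, belong to the factor of the whole market.

Let $X_i$ be a chosen function of $Y_i$ with variance at most one, such as the standardized return or the indicator of a loss beyond some level. Put $\rho_{ij}=\mathrm{Cov}(X_i,X_j)$. The data enter only through an estimate satisfying

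$$
|\hat\rho_{ij}-\rho_{ij}|\le\epsilon\qquad\text{for all } i,j.\tag{3}
$$

Suppose that $0\le X_i\le1$ and that $T$ independent days are observed. By Hoeffding's inequality [14], each sample mean of $X_i$ or $X_iX_j$ errs by more than $\epsilon/3$ with probability at most $2e^{-2T\epsilon^2/9}$. Hence the sample covariance satisfies (3) with probability at least $1-\alpha$ once

$$
T\ge\frac{9}{2\epsilon^2}\ln\frac{4n^2}{\alpha}.\tag{4}
$$

No moment of the returns is needed. The theorems below are deterministic consequences of (3), so they also apply to dependent days whenever (3) holds.

Fix a group $G$ with at least two stocks, and an integer $m<|G|$ such that no child has more than $m$ stocks. Write $c(i)$ for the child containing $i$, with $c(i)=\emptyset$ if $i\notin G$. Let $M_i$ be the conditional expectation of $X_i$ given the factors of $G$ and of its ancestors. I call $M_i$ the *inherited exposure* of $i$, and set

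$$
K_{ij}=\mathrm{Cov}(M_i,M_j),\qquad S_{ij}=\rho_{ij}-K_{ij}.\tag{5}
$$

Thus $S_{ij}$ is the mean conditional covariance of $X_i$ and $X_j$. If $i\in G$ and $j\notin c(i)$, every factor entering both returns has been conditioned on, and the two returns are conditionally independent. Therefore

$$
S_{ij}=0\qquad\text{for } i\in G,\ j\notin c(i).\tag{6}
$$

The matrix $K$ may have any rank, and its entries may be much larger than those of $S$.

The children must leave some trace in the data. I assume throughout that they have *strength* $\gamma$, meaning that each child is connected by the pairs with $|S_{ij}|\ge\gamma$. I call $k\in G$ a *twin* of $i\in G$ if

$$
|K_{il}-K_{kl}|\le\epsilon\qquad\text{for every stock } l.\tag{7}
$$

Each stock is its own twin. By the Cauchy–Schwarz inequality, (7) holds when $M_i-M_k$ has standard deviation at most $\epsilon$. The responses of twins to the factors below $G$ may be unrelated.

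Twins arise naturally. Suppose the stocks of $G$ have hidden characteristics drawn independently from a space divided into cells of probability at least $p$, and that stocks in one cell are twins. This covers any Lipschitz dependence of $M_i$ on characteristics drawn uniformly from a cube, whatever the dependence on the factors. By the Chernoff bound, every stock then has more than $p|G|/2$ twins, except with probability at most $p^{-1}e^{-p|G|/8}$.

I now define the distance. For two stocks $i$ and $k$, let

$$
A(i,k)=\{l:\ \hat\rho_{il}-\hat\rho_{kl}>3\epsilon\},\qquad s(i,k)=\max\{|A(i,k)|,\,|A(k,i)|\}.\tag{8}
$$

The set $A(i,k)$ consists of the stocks that are clearly more correlated with $i$ than with $k$. Given a margin $\lambda\ge9\epsilon$, put

$$
d_0(i,j)=\min\{s(i,k):\ \hat\rho_{ij}-\hat\rho_{kj}>\lambda\},\qquad d(i,j)=\min\{d_0(i,j),\,d_0(j,i)\},\tag{9}
$$

where an empty minimum equals $n$. In words, $j$ is close to $i$ if it prefers $i$ to some stock that few others can tell from $i$. The matrix $d$ takes $O(n^3)$ operations and uses no information about the groups. It need not obey the triangle inequality, which the MST does not require. The clusters of its subdominant ultrametric at height $m$ are the components of the graph of pairs with $d\le m$. They are obtained by deleting the MST links longer than $m$.

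**Theorem 1.** *Let $\gamma>\lambda+3\epsilon$. Suppose that $G$ and each of its ancestors satisfy the following conditions, each with its own $K$, $S$ and $m$.*

*(a) $S_{ij}\ge0$ inside every child.*

*(b) Every stock has a twin in another child.*

*(c) Let $i,j\in G$, and let $k$ be any stock with $K_{ij}-K_{kj}>\lambda-2\epsilon$. Then more than $m$ stocks $l\in G\setminus c(k)$ have $K_{il}-K_{kl}>5\epsilon$, or more than $m$ stocks $l\in G\setminus c(i)$ have $K_{kl}-K_{il}>5\epsilon$.*

*Then the children of $G$ are exactly the clusters at height $m$ that meet $G$.*

*Proof.* By (6) and (a), if at least one of $i,l$ lies in $G$, then $\rho_{il}\ge K_{il}$, with equality unless they share a child.

Let $i\ne j$ lie in one child with $S_{ij}\ge\gamma$, and let $k$ be a twin of $i$ in another child. For $l\notin c(i)$,

$$
\hat\rho_{il}-\hat\rho_{kl}\le K_{il}-K_{kl}+2\epsilon\le3\epsilon .
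$$

So $A(i,k)\subseteq c(i)$. In the same way $A(k,i)\subseteq c(k)$, and thus $s(i,k)\le m$. Since $\hat\rho_{ij}-\hat\rho_{kj}\ge\gamma-3\epsilon>\lambda$, we get $d(i,j)\le m$. Each child is therefore connected at height $m$.

Next let $i,j$ lie in different children, and let $k$ satisfy $\hat\rho_{ij}-\hat\rho_{kj}>\lambda$. As $\rho_{ij}=K_{ij}$ and $\rho_{kj}\ge K_{kj}$, we have $K_{ij}-K_{kj}>\lambda-2\epsilon$, and (c) applies. In its first alternative, each of the stocks $l$ satisfies

$$
\hat\rho_{il}-\hat\rho_{kl}\ge K_{il}-K_{kl}-2\epsilon>3\epsilon ,
$$

so $|A(i,k)|>m$. In the second alternative $|A(k,i)|>m$ for the same reason. Hence $d_0(i,j)>m$, and by symmetry $d(i,j)>m$.

Finally let $i\in G$ and $j\notin G$. Apply the preceding paragraph to the smallest group containing both. Its bound $m'$ is at least $|G|$, so $d(i,j)>m'>m$. ∎

When the conditions hold at all levels, every group is a cluster of one MST. The dendrogram may also display unions of siblings. If $m$ is a known function of $|G|$, cutting from the top down removes these and returns the exact hierarchy.

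Condition (a) holds when the factors below $G$ are made of independent real variables and each $X_i$ is nondecreasing in them. The reason is that nondecreasing functions of independent variables have nonnegative covariance [15]. The response to the market factor remains unrestricted. Condition (c) says that a difference between inherited exposures is felt by more stocks than a child can hold. I verify it in three situations.

The first is that of equal exposures, where $M_i$ is the same for all members of a group [5,6]. Conditions (a) and (b) are then automatic. Take $m=|G|-1$ and $\lambda=9\epsilon$. The premise of (c) forces $k\notin G$, and $K_{il}-K_{kl}$ is then the same for all $l\in G$, so (c) holds. Theorem 1 thus contains the exact recovery of ultrametric models, for trees of every shape.

The second is the nonlinear situation in which every stock has more than $m$ twins outside any one child. This gives (b). With $\lambda=9\epsilon$, every twin $l$ of $j$ satisfies $K_{il}-K_{kl}>\lambda-4\epsilon=5\epsilon$, which gives (c). The portfolio (1) is of this kind, with $m=2$ and three twins outside any sector. For $\epsilon<1/120$, its four sectors are exactly the clusters at height 2.

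The third is the linear situation $K_{il}=\beta_i\cdot\beta_l$, with $\|\beta_l\|\le1$ and any number of factors. Suppose that for every unit vector $v$, more than $4m$ stocks of $G$ have $|v\cdot\beta_l|\ge\kappa$. Take $\lambda=\max\{9\epsilon,\,2\epsilon+5\epsilon/\kappa\}$. The premise of (c) gives $\|\beta_i-\beta_k\|>5\epsilon/\kappa$, so $|K_{il}-K_{kl}|>5\epsilon$ for more than $4m$ stocks. More than $2m$ of them lie outside $c(i)\cup c(k)$, and more than $m$ of those share a sign. This is (c). Here one twin per stock is enough, and the number of children need not grow with the number of factors.

The count in (c) is essentially the best possible. Arrange $m^2$ stocks in a square, with

$$
X_{ab}=Y_{ab}=(f_a+f'_b+e_{ab})/\sqrt3\tag{10}
$$

and all variables independent standard Gaussians. The rows may be read as sectors, with the $f'_b$ forming the market factor. The columns may equally be read as sectors, with the $f_a$ forming the market factor. For small $\epsilon$ and $\lambda=9\epsilon$, both readings have strength $1/3$ and satisfy (a) and (b). Both give each stock $m-1$ twins outside any child, and so satisfy (c) with "at least $m-1$" in place of "more than $m$". The law of the returns is the same, so no method can find the sectors under this weaker condition.

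I next drop monotonicity altogether. Now $X_i$ may be a vector of $q$ functions of $Y_i$. Then $\rho_{ij}$, $K_{ij}$ and $S_{ij}$ are $q\times q$ matrices, $|\cdot|$ denotes the largest absolute entry, and $n$ is replaced by $qn$ in (4). A natural choice is the indicators of $Y_i\le y$ on a grid of levels. With it, $S_{ij}$ compares the joint distribution function of the pair with the one obtained by drawing the factors below $G$ separately for the two stocks. Factors that act only on volatility or on tails then become visible.

The following procedure takes $G$ and $m$ as input, and all its indices range over $G$.

1. For each triple of stocks $i_1,i_2,i_3$, let $\mu_l$ be the entrywise median of $\hat\rho_{i_1l},\hat\rho_{i_2l},\hat\rho_{i_3l}$. Let $R$ be the set of stocks $a$ with $|\hat\rho_{al}-\mu_l|\le4\epsilon$ for all but at most $m$ stocks $l$.
2. Form a graph on $G$ by joining each $a\in R$ to each $l$ with $|\hat\rho_{al}-\mu_l|>12\epsilon$. Accept the triple if $|R|>2m$ and no component of this graph has more than $m$ stocks.
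3. For each stock $i$, choose any accepted triple with $i\in R$, and put $\hat K_{il}=\mu_l$.
4. Link $i$ and $j$ when $|\hat\rho_{ij}-\hat K_{ij}|>99\epsilon$, and return the connected components.

The cost is $O(q^2|G|^5)$.

**Theorem 2.** *Let the functions $g_i$ be arbitrary, and suppose that every stock of $G$ has more than $2m$ twins. Then step 3 is always possible, and $|\hat K_{ij}-K_{ij}|\le98\epsilon$ for all $i,j\in G$. If $\gamma>198\epsilon$, the procedure returns exactly the children of $G$.*

The danger is that a wrong triple, with a wrong partition, passes the test. The next lemma rules this out. Its last step is a rank argument of the kind used for coverings by equivalence relations [16].

**Lemma.** *Let two partitions of a finite set have blocks of size at most $m$. Call two points far if both partitions separate them. Let $R$ and $B$ be subsets, possibly overlapping, with more than $2m$ points each. In the bipartite graph of far pairs between a copy of $R$ and a copy of $B$, every $a\in R$ is joined to every $b\in B$ by a path of at most seven edges.*

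*Proof.* Number the blocks of each partition. Give each point the coordinates $(x,y)$ of its two blocks, so that each row and each column of the resulting array holds at most $m$ points. Call a row or a column a line. I first show that if $U$ and $V$ are nonempty and no pair in $U\times V$ is far, then

$$
|U|+|V|\le2m.\tag{11}
$$

Suppose one of the sets, say $U$, lies in one cell. Then $V$ lies in the row and column of that cell, which together hold at most $2m-|U|$ points. Suppose instead that $U$ lies in a line and meets two of its cells. A point off that line is far from one of the two cells, so $V$ lies in the same line, and (11) follows.

There remains the case in which neither set lies in a line. Then $U$ contains far points $(x_1,y_1)$ and $(x_2,y_2)$, because a set with no far pair lies in a line. So $V$ lies in the cells $(x_1,y_2)$ and $(x_2,y_1)$, and it meets both. This confines $U$ to the cells $(x_1,y_1)$ and $(x_2,y_2)$. The two sets are thus disjoint and lie in two rows, which proves (11).

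The bipartite graph has no isolated vertex, since the row and column of a point hold at most $2m$ points. If it were disconnected, we could split $R=R_1\cup R_2$ and $B=B_1\cup B_2$ into nonempty parts with no far pair in $R_1\times B_2$ or in $R_2\times B_1$. Two uses of (11) would give $|R|+|B|\le4m$, a contradiction.

Take a shortest path $a=a_1,b_1,\dots,a_h,b_h=b$, and form the $h\times h$ matrix with entries

$$
\big(x(a_s)-x(b_t)\big)\big(y(a_s)-y(b_t)\big).
$$

An entry is nonzero exactly when $a_s$ and $b_t$ are far. The diagonal is therefore nonzero, and the entries with $t>s$ vanish because the path is shortest. So the matrix has rank $h$. Expanding the product writes it as a sum of four matrices of rank at most one. Hence $h\le4$. ∎

*Proof of Theorem 2.* I first show that each stock $i$ belongs to the set $R$ of some accepted triple. Its twins meet at least three children, so choose three twins in different children. For any $l$, at least two of them lie outside $c(l)$. By (3), (6) and (7),

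$$
|\mu_l-K_{il}|\le2\epsilon\qquad\text{for all } l.\tag{12}
$$

Every twin $a$ of $i$ then has $|\hat\rho_{al}-\mu_l|\le4\epsilon$ for $l\notin c(a)$. So $R$ contains all twins of $i$, including $i$, and $|R|>2m$.

Now take any $a\in R$ and any $j$. Among the twins of $j$, which number more than $2m$, there is one, $l$, that lies outside $c(a)$ and is not one of the at most $m$ exceptions allowed for $a$. Along the chain

$$
K_{aj},\ \ K_{al},\ \ \hat\rho_{al},\ \ \mu_l,\ \ K_{il},\ \ K_{ij},\ \ \mu_j
$$

consecutive terms differ by at most $\epsilon,\epsilon,4\epsilon,2\epsilon,\epsilon,2\epsilon$. Thus $|K_{aj}-\mu_j|\le11\epsilon$, and $|\hat\rho_{aj}-\mu_j|\le12\epsilon$ whenever $j\notin c(a)$. All edges of step 2 stay inside children, and the triple is accepted.

I now show that every accepted triple is accurate. Fix one, and fix a stock $j$ with set of twins $B$. Apply the Lemma to $R$ and $B$, using the partition into children and the partition into the components of step 2. Attach the value $K_{aj}$ to each $a\in R$, and the value $\mu_l$ to each $l\in B$. For a far pair,

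$$
|K_{aj}-\mu_l|\le|K_{aj}-K_{al}|+|K_{al}-\hat\rho_{al}|+|\hat\rho_{al}-\mu_l|\le14\epsilon .
$$

Since $j\in B$, a path of at most seven edges gives $|K_{aj}-\mu_j|\le98\epsilon$ for every $a\in R$.

It follows that $\hat\rho-\hat K$ is within $99\epsilon$ of $S$. Step 4 therefore links no two stocks of different children. It links every pair with $|S_{ij}|\ge\gamma>198\epsilon$. ∎

The factor two is a real cost of allowing responses of either sign. Let $m\ge2$. Take two sets $U$ and $V$ of $m-1$ stocks, one stock labeled $0$, and $2m$ further stocks that are pure noise. With independent standard Gaussian variables, set

$$
Y_u=f+f_1+e_u\quad(u\in U),\qquad Y_v=f+f_2+e_v\quad(v\in V),
$$

and compare the two markets in which

$$
Y_0=f_1+\sqrt2\,e_0\qquad\text{or}\qquad Y_0=f-f_2+e_0.\tag{13}
$$

In both, $Y_0$ has variance 3, covariance 1 with each stock of $U$, and covariance 0 with each stock of $V$. The two laws coincide. The sectors, however, are $U\cup\{0\}$ and $V$ in the first market, and $U$ and $V\cup\{0\}$ in the second. For standardized returns the strength is $1/3$ in both, and every stock has at least $2m-2$ twins. So "more than $2m$" cannot be weakened to "at least $2m-2$".

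When exposures vary in many directions, twins may be scarce. At the price of a larger constant, they can be replaced by diversified portfolios, the instrument of arbitrage pricing [1]. Return to $q=1$, keep all indices in $G$, and for $L\ge1$ let

$$
W=\Big\{w\in\mathbb R^G:\ \|w\|_1\le L,\ \ \|w\|_2^2\le\tfrac1{20m},\ \ \|w\|_\infty\le\tfrac1{20m}\Big\}.\tag{14}
$$

**Theorem 3.** *Suppose that each $i\in G$ has a portfolio $w_i^*\in W$ with $|K_{il}-(Kw_i^*)_l|\le\epsilon$ for all $l\in G$. If $\gamma>40L^2\epsilon$, the children of $G$ can be found in polynomial time.*

*Proof.* I refine an estimate $\hat K$ whose entries have error at most $a$, starting from $\hat K=0$ and $a=1$. The use of shrinking thresholds follows robust principal component analysis [10].

Let $P_{ij}$ be the point of $[\hat K_{ij}-a,\hat K_{ij}+a]$ nearest to $\hat\rho_{ij}$, and put $E=P-K$. The interval contains $K_{ij}$. So $|E_{ij}|\le\epsilon$ between children and $|E_{ij}|\le2a$ inside them. Write $\mathbf 1_l$ for a coordinate vector and $w_c$ for the restriction of $w$ to a child $c$. For $v,w\in W$,

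$$
|\mathbf 1_l^{\top}Ev|,\ \ |w^{\top}E\mathbf 1_l|,\ \ |w^{\top}Ev|\ \le\ \eta:=L^2\epsilon+a/10 .
$$

The first two bounds use $\|w_c\|_1\le1/20$. The third uses $\sum_c\|w_c\|_1\|v_c\|_1\le m\|w\|_2\|v\|_2\le1/20$.

Choose $w_i\in W$ to minimize $\max_{v\in W}|(\mathbf 1_i-w)^{\top}Pv|$ to within $\epsilon$. This is a convex program. Its objective at $w_i^*$ is at most $L\epsilon+2\eta$. Therefore

$$
|(\mathbf 1_i-w_i)^{\top}Kv|\le(1+L)\epsilon+4\eta\qquad\text{for all } v\in W .
$$

Take $v=w_j^*$. Replacing $Kw_j^*$ by $K\mathbf 1_j$ costs at most $(1+L)\epsilon$. The new estimate $\hat K_{ij}=w_i^{\top}P\mathbf 1_j$ thus has error at most

$$
2(1+L)\epsilon+5\eta\le9L^2\epsilon+a/2 .
$$

After $\lceil\log_2(1/\epsilon)\rceil$ rounds the error is at most $19L^2\epsilon$, so $\hat\rho-\hat K$ is within $20L^2\epsilon$ of $S$. Linking the pairs with $|\hat\rho_{ij}-\hat K_{ij}|>20L^2\epsilon$ gives the children. ∎

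An equally weighted portfolio of $20m$ twins satisfies the hypothesis with $L=1$. So does a suitable portfolio in the usual linear setting, where $K$ has rank $r$ on $G$ and the projector $\Pi$ on its range has $\Pi_{ii}\le\nu r/|G|$. There one takes $w_i^*=\Pi\mathbf 1_i$ and $L=\sqrt{\nu r}$, provided $|G|\ge20\nu rm$. This matches, up to a constant, the known condition for low-rank plus sparse decomposition [10], although Theorem 3 assumes no low rank and no spectral gap.

Theorems 2 and 3 extend to a whole hierarchy in which every child with two or more stocks holds at most a known fraction $\delta$ of its parent. One applies them from the top down with $m=\lfloor\delta|G|\rfloor$, stopping when $m<2$, and their hypotheses are required at each group treated. Errors do not accumulate with depth, since each step starts again from $\hat\rho$. The difference between the estimates $\hat K$ of a group and of its parent also estimates the covariance due to that group's own factor.

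It remains to count the days. One may take $\epsilon=\gamma/13$ in the first two situations of Theorem 1, and $\epsilon=\gamma/200$ in Theorem 2. By (4), order $\gamma^{-2}\ln(qn/\alpha)$ days suffice, whatever the depth and the number of factors. Theorem 3 needs a further factor $L^4$.

A standard argument shows that order $\gamma^{-2}\ln n$ days are necessary. Let $\gamma\le1/10$ and $n\ge5$. Take $n$ standard Gaussian returns, independent except for one unknown pair with correlation $\theta=\sin(2\pi\gamma)$. If $X_i$ is the indicator of $Y_i\le0$, this pair is a child of strength $\gamma$. Also $K=0$, so the twin conditions of all three theorems hold for the whole market with $m=2$. The Kullback–Leibler divergence of $T$ days from the fully independent market is $-\frac T2\ln(1-\theta^2)\le4\pi^2\gamma^2T$. By Fano's inequality [17], any method finds a uniformly chosen pair with probability at most

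$$
\frac{4\pi^2\gamma^2T+\ln2}{\ln\binom n2}.
$$

In conclusion, a hierarchy of common factors can be recovered from returns without assuming that the stocks respond to the factors linearly, equally, or through a fixed number of channels. For increasing responses the MST remains the right tool, once the correlation distance is replaced by the count (9). The limit of recovery is set by the number of stocks that share an inherited exposure. It lies at the size of the largest subgroup for increasing responses, and at twice that size in general. The tolerances must be supplied by the user, and their numerical constants have not been optimized. Small linear models with neither twins nor diversified portfolios remain the province of the algebraic methods [7,8]. How far real markets meet the conditions given here is an empirical question that this letter leaves open.

---

[1] S. A. Ross, J. Econ. Theory **13**, 341 (1976); G. Chamberlain, Econometrica **51**, 1305 (1983).

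[2] R. N. Mantegna, arXiv:cond-mat/9802256; Eur. Phys. J. B **11**, 193 (1999).

[3] G. Marti, F. Nielsen, M. Bińkowski and P. Donnat, arXiv:1703.00485.

[4] G. Marti, S. Andler, F. Nielsen and P. Donnat, *Clustering financial time series: how long is enough?*, Proc. IJCAI (2016).

[5] M. Tumminello, F. Lillo and R. N. Mantegna, EPL **78**, 30006 (2007).

[6] A. Gray, A. Modell, P. Rubin-Delanchy and N. Whiteley, Proc. NeurIPS (2023), arXiv:2305.15022.

[7] M. J. Choi, V. Y. F. Tan, A. Anandkumar and A. S. Willsky, J. Mach. Learn. Res. **12**, 1771 (2011); A. Anandkumar et al., arXiv:1107.1283; L. Song, H. Liu, A. Parikh and E. Xing, arXiv:1401.3940.

[8] J. Qiao, Y. Chen and Z. Ying, Statistica Sinica (2026), arXiv:2505.09043.

[9] C. Borghesi, M. Marsili and S. Miccichè, Phys. Rev. E **76**, 026104 (2007); J. Fan, Y. Liao and M. Mincheva, J. R. Stat. Soc. B **75**, 603 (2013).

[10] D. Hsu, S. M. Kakade and T. Zhang, IEEE Trans. Inf. Theory **57**, 7221 (2011); P. Netrapalli, U. N. Niranjan, S. Sanghavi, A. Anandkumar and P. Jain, *Non-convex robust PCA*, Proc. NIPS (2014).

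[11] L. Kong, B. Huang, F. Xie, E. Xing, Y. Chi and K. Zhang, arXiv:2306.07916.

[12] D. S. Kim and Q. Zhou, arXiv:2609.32926.

[13] Y. Zhang, E. Levina and J. Zhu, Biometrika **104**, 771 (2017); F. Bunea, C. Giraud, X. Luo, M. Royer and N. Verzelen, Ann. Statist. **48**, 111 (2020); Y. Feng, arXiv:2311.07243.

[14] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[15] J. D. Esary, F. Proschan and D. W. Walkup, Ann. Math. Statist. **38**, 1466 (1967).

[16] N. Alon, Combinatorica **6**, 201 (1986).

[17] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006).
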